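# Collision-enhanced self-diffusion obeys exact bounds at all densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions are known to speed up a tracer in a dilute system of odd-diffusive hard disks once the odd-diffusivity parameter $\kappa$ exceeds $1/\sqrt3$. Here we treat the full many-body problem, with no closure and no density expansion. We show that a repulsive core gives the tracer an additional friction of reversed handedness, whose weight is an explicit equilibrium average. This yields closed two-sided bounds on the self-diffusion coefficient at any density, in terms of properties of the ordinary ($\kappa=0$) fluid. The bounds collapse onto the known formula in the dilute limit. They also show that $1/\sqrt3$ is a universal threshold: below it, no pair potential enhances the self-diffusion of identical particles at any density. Above it we obtain a universal ceiling on the enhancement and a sufficient condition for enhancement to occur.

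---

A Brownian tracer surrounded by host particles spreads at long times with a self-diffusion coefficient $D_\mathrm{s}$, which in ordinary systems lies below the bare value $D_0$. For hard disks at area fraction $\phi$, without hydrodynamic interactions, the classical result is $D_\mathrm{s}=D_0[1-2\phi+O(\phi^2)]$ [1].

Odd-diffusive particles, such as charged colloids in a magnetic field, behave differently. In two dimensions their diffusion tensor is [2]

$$\mathbf D=D_0(\mathbf 1+\kappa\boldsymbol\epsilon),\qquad \boldsymbol\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{1}$$

Kalz *et al.* [3] solved the two-body problem for such disks and found, to first order in $\phi$,

$$D_\mathrm{s}=D_0\left(1-2\phi\,\frac{1-3\kappa^2}{1+\kappa^2}\right).\tag{2}$$

Collisions therefore enhance self-diffusion for $\kappa>1/\sqrt3$. The effect has since been analysed through force autocorrelations [4] and through the wake of a driven tracer, also with a shallow attractive well [5]. It has been confirmed in overdamped simulations [6]. Dense systems have been treated by weak-coupling and mode-coupling approximations and in infinite dimensions [7,8]. Exact relations exist for a single particle in a frozen landscape [9]. We are not aware of a counterpart of Eq. (2) with a controlled error for a strongly interacting two-dimensional fluid at finite density.

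In this letter we provide one. It holds for any particle number, density and pair potential. Complete derivations are given in the Supplementary Information (SI).

We consider $N\ge2$ identical particles in a periodic square box of area $V$. Their energy $U$ is a sum of pair potentials, with or without a hard core of diameter $\sigma$. The Fokker-Planck equation is

$$\frac{\partial P}{\partial t}=\sum_{i=1}^N\nabla_i\cdot\mathbf D\left[\nabla_iP+\beta P\,\nabla_iU\right],\tag{3}$$

where $\beta$ is the inverse temperature and the normal flux vanishes at hard-core contact. We define $D_\mathrm{s}$ as the long-time limit of the equilibrium mean-squared displacement divided by $4t$. The centre of mass diffuses freely, and we remove its contribution by writing

$$\frac{D_\mathrm{s}}{D_0}=\frac1N+\Big(1-\frac1N\Big)\,d(\kappa).\tag{4}$$

Thus $d=D_\mathrm{s}/D_0$ in a large system, and enhancement means $d>1$ for every $N$. We write $d_0=d(0)$ for the ordinary fluid at the same density. If $d_0=0$, then $d$ vanishes for all $\kappa$ (see SI), so we assume $d_0>0$.

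The central idea is to follow the tracer in two ways, using complex positions $z_j=x_j+iy_j$. The first is its position relative to the hosts, $\sum_{j\ne1}(z_1-z_j)$, which is holomorphic. The second is the sum of dipole potentials

$$\frac V\pi\sum_{j\neq1}\overline{\zeta(z_1-z_j)},$$

which is antiholomorphic. Here the Weierstrass function $\zeta(z)$ is the analogue of $1/z$ for the box, and a repulsive core keeps the particles away from its poles. The two sums differ by a periodic function, so they record the same long-time displacement. However, the odd tensor acts on their gradients as two conjugate scalars, $1-i\kappa$ and $1+i\kappa$. This is true in every configuration, however crowded.

The second coordinate defines the static parameter $\alpha$ through

$$\frac1\alpha=\frac{V^2}{\pi^2N(N-1)}\left\langle\Big|\sum_{j\ne1}\wp(z_1-z_j)\Big|^2+\sum_{j\ne1}\big|\wp(z_1-z_j)\big|^2\right\rangle,\tag{5}$$

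where $\wp=-\zeta'\simeq z^{-2}$ and the brackets denote the Boltzmann average. If the core is so soft that the average diverges, we set $\alpha=0$. For hard disks in the thermodynamic limit, $\alpha\ge\phi^2/2$ at every density, and

$$\alpha=2\phi+\Big(\frac{9\sqrt3}{\pi}-4\Big)\phi^2+O(\phi^3).\tag{6}$$

We combine these coordinates with the spectral method developed for composites [10] and later for advection and nonreversible diffusions [11]. The result is $d=\mathrm{Re}\,(1/\Gamma)$, with the complex friction

$$\Gamma(\kappa)=\frac1{1-i\kappa}+\frac{\alpha}{1+i\kappa}+\int_{-1}^1\frac{\mathrm d\nu(\lambda)}{1-i\kappa\lambda}.\tag{7}$$

The first term is the friction of a free particle. The second is a collisional friction of the opposite handedness. All other interaction effects are contained in a positive measure $\nu$, which does not depend on $\kappa$. Its total mass is therefore fixed by the ordinary fluid:

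$$\Delta=\frac1{d_0}-1-\alpha\ \ge0.$$

Eliminating $\nu$ gives, for every density and every $\kappa$,

$$\boxed{\ \frac1{d(\kappa)}=1+\alpha-\frac{4\kappa^2}{1+\kappa^2}\,\frac{\alpha}{1+\alpha}+R,\qquad-\kappa^2\Delta\le R\le\Delta.\ }\tag{8}$$

This is our main result. It expresses the odd self-diffusion coefficient through one static average, with an error controlled by the error $\Delta$ of the same formula at $\kappa=0$. For hard disks, Eq. (6) and the classical value of $d_0$ give $\Delta=O(\phi^2)$. Equation (2) is then the first-order term of Eq. (8).

For moderate $\kappa$ the window can be narrowed. With $s=\kappa^2/(1+\kappa^2)$,

$$4s\,\frac{\alpha}{1+\alpha}\ \le\ \frac1{d_0}-\frac1{d(\kappa)}\ \le\ 4s\,(1-d_0).\tag{9}$$

The left inequality always holds. The right one holds if $0\le\kappa^2(2d_0-1)\le1$, which includes all $|\kappa|\le1$ when $d_0\ge1/2$. Neither can be improved using only Eq. (7) and the values of $\alpha$ and $d_0$. In addition, $d\le(1+\kappa^2)d_0$ without restriction.

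For $\alpha>0$, $d$ increases strictly with $|\kappa|$. The simulations of Ref. [3] found odd disks to be faster than ordinary ones at all densities studied. Equation (9) proves this and gives a minimum size for the effect.

The representation also gives a bound that needs no information about the fluid. For every pair potential, density and particle number,

$$\frac{D_\mathrm{s}}{D_0}\le\begin{cases}1,&|\kappa|\le1/\sqrt3,\\[6pt]\dfrac{(1+\kappa^2)\big(|\kappa|+\sqrt{1+\kappa^2}\big)}{4|\kappa|},&|\kappa|\ge1/\sqrt3.\end{cases}\tag{10}$$

The threshold found for dilute hard disks is thus the lowest that any system of identical particles can have. At $\kappa=1$ the ceiling is $(1+\sqrt2)/2\approx1.207$, so the linear growth $1+2\phi$ of Eq. (2) cannot persist beyond $\phi\approx0.104$. At this $\kappa$, enhancement is excluded altogether once $d_0\le1/2$.

Since $d$ is monotonic, there is at most one crossover value $\kappa_\mathrm{c}>0$ at each density. For $d_0\ge1/2$ and $\alpha>0$ it satisfies

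$$\frac1{4d_0}\ \le\ \frac{\kappa_\mathrm{c}^2}{1+\kappa_\mathrm{c}^2}\ \le\ \frac1{4d_0}+\frac{\Delta}{4\alpha},\tag{11}$$

and it exists whenever the right-hand side is below one. Enhancement at finite density can therefore be established from data on the ordinary fluid alone. For hard disks the threshold moves upward from its dilute value, $\kappa_\mathrm{c}^2\ge\frac13+\frac89\phi+O(\phi^2)$.

It follows that the invisibility of the hosts at $\kappa=1/\sqrt3$ [3] holds only to first order in $\phi$. At this $\kappa$ and for $d_0\ge1/2$, Eq. (9) gives $1/d\ge1+(1-d_0)^2/d_0$, so that $d\le1-4\phi^2+O(\phi^3)$. Park [6] noted an apparent enhancement at this point in the data of Ref. [3] and attributed it to the finite particle mass used there. Equation (10) shows that it cannot be a many-body effect of the overdamped dynamics.

We now allow each particle its own $D_0^{(i)}$ and $\kappa_i$, and let $\kappa_{\max}=\max_i|\kappa_i|$. At any density, the tracer obeys

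$$D_\mathrm{s}\le D_0^{(1)}\qquad\text{whenever}\qquad\kappa_1^2+2|\kappa_1|\,\kappa_{\max}\le1.\tag{12}$$

In particular, a normal tracer never exceeds its free diffusivity, however odd its hosts are. Reference [3] found this at first order in $\phi$. For two species of equal handedness the criterion is sharp: if it is violated, dilute hard disks show enhancement for a suitable ratio of bare diffusivities.

Our results rest on Eq. (3), and so exclude inertia, hydrodynamic interactions and non-Boltzmann steady states. They bracket $D_\mathrm{s}$ at finite density without determining it exactly. The coefficient $d_0$ is an input to Eqs. (8), (9) and (11), and the window widens when $\kappa^2\Delta$ is large.

The inequality $\Delta\ge0$ resembles the Hashin-Shtrikman and three-point bounds for composites [12], a field in which elliptic functions go back to Rayleigh [13]. The mapping of one odd particle onto a Hall conductor is used in Ref. [9], and planar Hall composites are well understood through duality [14]. That duality is specific to a two-dimensional configuration space, whereas ours has $2N$ dimensions. Spectral representations and the resulting monotonicity are familiar from Refs. [10,11]. The new ingredients here are the two explicit terms of Eq. (7) for an interacting many-body system, and the bounds that follow from them.

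Finally, $\alpha$ can be evaluated from equilibrium snapshots. A measurement on an ordinary colloidal monolayer with negligible hydrodynamic interactions thus constrains its odd counterpart for all $\kappa$. The shape of $\nu$, which decides whether $d$ stays finite as $\kappa\to\infty$, remains open.

---

# Supplementary Information

Section I reduces self-diffusion to a stationary problem in configuration space. Section II derives the complex friction, and Section III the bounds. Section IV treats mixtures. Sections V and VI estimate $\alpha$ at high and low densities. Sections I–V are exact at finite $N$. Only Section VI uses the thermodynamic limit and the virial expansion.

## I. Model

### A. Time evolution equation

We set $D_0=1$. A function is called periodic if it has the period of the box in every particle position. Write $P=P_\mathrm{eq}\bar f$ with $P_\mathrm{eq}\propto e^{-\beta U}$, multiply Eq. (3) by a test function $g$, and integrate by parts. The no-flux condition removes the contact terms, so the backward generator $\mathcal L$ is defined by

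$$-\langle\bar f\,\mathcal Lg\rangle=\sum_i\big\langle\nabla_i\bar f\cdot(\mathbf 1-\kappa\boldsymbol\epsilon)\nabla_ig\big\rangle.\tag{S1}$$

Let $\partial_j=\frac12(\partial_{x_j}-i\partial_{y_j})$ and $\bar\partial_j=\frac12(\partial_{x_j}+i\partial_{y_j})$, and collect these derivatives into

$$\nabla_{\mathbb C}f=(\partial_1f,\dots,\partial_Nf;\ \bar\partial_1f,\dots,\bar\partial_Nf).$$

Periodic $2N$-component fields form a Hilbert space with $(v,v')=\sum_a\langle\bar v_av'_a\rangle$. Let $S$ multiply the first $N$ components by $+1$ and the last $N$ by $-1$. For each particle,

$$4\,\overline{\partial f}\,\partial g=\nabla\bar f\cdot(\mathbf 1-i\boldsymbol\epsilon)\nabla g,\qquad4\,\overline{\bar\partial f}\,\bar\partial g=\nabla\bar f\cdot(\mathbf 1+i\boldsymbol\epsilon)\nabla g.$$

Equation (S1) therefore becomes

$$-\langle\bar f\,\mathcal Lg\rangle=2\big(\nabla_{\mathbb C}f,\,(1-i\kappa S)\nabla_{\mathbb C}g\big).\tag{S2}$$

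### B. Long-time diffusion

Let $\mathcal G$ be the closure of the gradients of smooth periodic functions, and $\Pi$ the orthogonal projector onto $\mathcal G$. Take a linear function $\xi$ of the unwrapped positions and set $e=\nabla_{\mathbb C}\xi$. Since $\Pi S\Pi$ is self-adjoint, $1-i\kappa\Pi S\Pi$ is invertible. Hence there is a unique $g\in\mathcal G$ such that

$$E=e+g,\qquad\Pi(1-i\kappa S)E=0.\tag{S3}$$

We claim that

$$\lim_{t\to\infty}\frac{\langle|\xi(t)-\xi(0)|^2\rangle}{4t}=\|E\|^2.\tag{S4}$$

The argument is the standard martingale approximation [15]. For $p>0$, the Lax-Milgram theorem gives a periodic $\chi_p$ with $\mathcal L(\xi+\chi_p)=p\chi_p$. By Eqs. (S2) and (S3), this means

$$\tfrac p2\langle\bar f\chi_p\rangle+\big(\nabla_{\mathbb C}f,\,(1-i\kappa S)(\nabla_{\mathbb C}\chi_p-g)\big)=0\tag{S5}$$

for all periodic $f$. Choosing $f=\chi_p$ and taking the real part gives

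$$\tfrac p2\langle|\chi_p|^2\rangle+\|\nabla_{\mathbb C}\chi_p\|^2=\mathrm{Re}\,\big(\nabla_{\mathbb C}\chi_p,(1-i\kappa S)g\big).\tag{S6}$$

Both terms on the left are therefore bounded as $p\to0$, so $p\chi_p\to0$. Equation (S5) then shows that $\nabla_{\mathbb C}\chi_p\to g$ weakly, and the right side of Eq. (S6) tends to $\|g\|^2$. Weak convergence also implies $\liminf\|\nabla_{\mathbb C}\chi_p\|\ge\|g\|$. Hence $p\langle|\chi_p|^2\rangle\to0$ and $\nabla_{\mathbb C}\chi_p\to g$ in norm.

By Dynkin's formula,

$$\xi(t)-\xi(0)=\mathcal M_t+\chi_p(0)-\chi_p(t)+p\int_0^t\chi_p\,\mathrm dt',$$

where $\mathcal M_t$ is a martingale with mean square $4t\|e+\nabla_{\mathbb C}\chi_p\|^2$. For $p=1/t$, the other terms have root mean square at most $3\langle|\chi_p|^2\rangle^{1/2}=o(\sqrt t)$. This proves Eq. (S4).

### C. Centre of mass

Write $z_1=Z+\sqrt{1-1/N}\,\xi$, with

$$Z=\frac1N\sum_jz_j,\qquad\xi=\frac1{\sqrt{N(N-1)}}\sum_{j\ne1}(z_1-z_j).$$

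Translation invariance gives $\langle\sum_j\partial_jf\rangle=0$ for periodic $f$. Thus $\nabla_{\mathbb C}Z=S\nabla_{\mathbb C}Z$ is orthogonal to $\mathcal G$, and it solves Eq. (S3) with no correction. It is also orthogonal to $\nabla_{\mathbb C}\xi$, and its squared norm is $1/N$. Equation (4) follows with $d(\kappa)=\|E\|^2$, where from now on $E$ and $e$ refer to this $\xi$. Directly,

$$\|e\|=1,\qquad Se=e.\tag{S7}$$

At $\kappa=0$ the solution is $u=(1-\Pi)e$, so $d_0=\|u\|^2\le1$. If $d_0=0$, then $e\in\mathcal G$, and $E=0$ for every $\kappa$.

## II. Complex friction

### A. The antiholomorphic coordinate

For a square lattice, $\zeta(iz)=-i\zeta(z)$. Together with Legendre's relation, this gives

$$\zeta(z+\omega)=\zeta(z)+\frac{\pi\bar\omega}V\tag{S8}$$

for every lattice vector $\omega$. Therefore $(V/\pi)\overline{\zeta(z)}-z$ is periodic. Define

$$F=\frac{V}{\pi\sqrt{N(N-1)}}\sum_{j\ne1}\overline{\zeta(z_1-z_j)},\qquad e'=\nabla_{\mathbb C}F.$$

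Then $F-\xi$ is periodic.

With a hard core, the poles can be smoothed inside the forbidden region without changing $F$ on allowed configurations. Hence $e'-e\in\mathcal G$.

The same holds for a soft core with $\langle|\wp(z_1-z_2)|^2\rangle<\infty$. Cutting off a pole smoothly at radius $\delta$ changes the gradient by $O(|z|^{-2})$ on $|z|<2\delta$. This change tends to zero in norm by dominated convergence.

All $\partial_jF$ vanish. Summing $\langle|\bar\partial_jF|^2\rangle$ over $j=1$ and $j\ne1$ gives the two terms of Eq. (5). For $\alpha>0$ we thus have

$$e'\in e+\mathcal G,\qquad\|e'\|^2=1/\alpha,\qquad Se'=-e'.\tag{S9}$$

### B. Spectral representation

Set $w=u/d_0$. Then $w\perp\mathcal G$, $\|w\|^2=1/d_0$, and

$$(w,v)=1\qquad\text{for every }v\in e+\mathcal G.\tag{S10}$$

Let $\Pi'$ project onto $\mathcal G'=\mathcal G\oplus\mathbb Cw$, which contains $e$, $e'$ and $E$. The operator $A=\Pi'S\Pi'$ on $\mathcal G'$ is self-adjoint, has norm at most one, and does not depend on $\kappa$. Its spectral measure $\mu$ in the vector $w$ is a positive measure on $[-1,1]$ of mass $1/d_0$.

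By Eq. (S3), $(1-i\kappa A)E$ lies in $\mathcal G'$ and is orthogonal to $\mathcal G$. Hence

$$(1-i\kappa A)E=Mw$$

for some number $M$. Taking the inner product with $E$ and using Eq. (S10) gives $\mathrm{Re}\,M=\|E\|^2=d$. Solving for $E$ and taking the inner product with $w$ gives

$$\frac1M=\big(w,(1-i\kappa A)^{-1}w\big)=\int_{-1}^1\frac{\mathrm d\mu(\lambda)}{1-i\kappa\lambda}\equiv\Gamma.\tag{S11}$$

By Eqs. (S7) and (S9), $e$ and $e'$ are eigenvectors of $A$ with eigenvalues $+1$ and $-1$. Equation (S10) then yields

$$\mu(\{1\})\ge\frac{|(w,e)|^2}{\|e\|^2}=1,\qquad\mu(\{-1\})\ge\frac{|(w,e')|^2}{\|e'\|^2}=\alpha.$$

The second statement is trivial if $\alpha=0$. Therefore

$$\mu=\delta_1+\alpha\,\delta_{-1}+\nu,\tag{S12}$$

where $\nu$ is positive and has mass $\Delta$. This proves Eq. (7).

### C. Final equation

Let $\kappa\ne0$ and write $\Gamma=X+iY$, with

$$X=\int\frac{\mathrm d\mu}{1+\kappa^2\lambda^2}>0,\qquad Y=\int\frac{\kappa\lambda\,\mathrm d\mu}{1+\kappa^2\lambda^2}.$$

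Then

$$\frac1d=X+\frac{Y^2}X=\max_{q\in\mathbb R}\big[(1-q^2)X+2qY\big].$$

Substituting $q=\kappa\tau$ gives

$$\frac1d=\max_{\tau\in\mathbb R}\int(1-k_\tau)\,\mathrm d\mu,\qquad k_\tau(\lambda)=\frac{\kappa^2(\lambda-\tau)^2}{1+\kappa^2\lambda^2}.\tag{S13}$$

With Eq. (S12), this becomes

$$\Phi\equiv\frac1{d_0}-\frac1d=\min_\tau\left\{s\left[(1-\tau)^2+\alpha(1+\tau)^2\right]+\int k_\tau\,\mathrm d\nu\right\}.\tag{S14}$$

## III. Bounds

### A. Main result

The square bracket in Eq. (S14) has its minimum $4\alpha/(1+\alpha)$ at $\tau_0=(1-\alpha)/(1+\alpha)$. Dropping the nonnegative integral gives

$$\Phi\ge\frac{4s\alpha}{1+\alpha},$$

which is the left inequality in Eq. (9).

The Cauchy-Schwarz inequality gives $(\kappa\lambda-\kappa\tau)^2\le(1+\kappa^2\lambda^2)(1+\kappa^2\tau^2)$. Since $|\tau_0|\le1$, we have $k_{\tau_0}\le1+\kappa^2$. Choosing $\tau=\tau_0$ yields

$$\Phi\le\frac{4s\alpha}{1+\alpha}+(1+\kappa^2)\Delta.$$

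Inserting both inequalities into $1/d=1+\alpha+\Delta-\Phi$ proves Eq. (8).

### B. Moderate odd-diffusivity

We have

$$\frac{\partial k_\tau}{\partial\lambda}=\frac{2\kappa^2(\lambda-\tau)(1+\kappa^2\tau\lambda)}{(1+\kappa^2\lambda^2)^2}.$$

If $0\le\tau\le1$ and $\kappa^2\tau\le1$, then $k_\tau$ decreases on $[-1,\tau]$ and increases on $[\tau,1]$. Its maximum is $k_\tau(-1)=s(1+\tau)^2$, so

$$\Phi\le s\left[(1-\tau)^2+\Big(\frac1{d_0}-1\Big)(1+\tau)^2\right].$$

The choice $\tau=2d_0-1$ gives $\Phi\le4s(1-d_0)$, which completes Eq. (9). The choice $\tau=0$ is always allowed and gives $d\le(1+\kappa^2)d_0$.

The measures $\nu=\Delta\delta_{\tau_0}$ and $\nu=\Delta\delta_{-1}$ give equality on the left and right of Eq. (9), respectively. We do not claim that every such measure is realised by a fluid.

### C. Universal threshold and ceiling

Note that

$$1-k_\tau(\lambda)=\frac{1-\kappa^2\tau^2+2\kappa^2\tau\lambda}{1+\kappa^2\lambda^2}.$$

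For $\tau\ge0$, this is nonnegative on $[-1,1]$ if $\kappa^2\tau(\tau+2)\le1$. We may then keep only $\delta_1$ in Eq. (S13), which gives $1/d\ge1-k_\tau(1)$.

For $\kappa^2\le1/3$, the value $\tau=1$ is allowed and gives $d\le1$. Otherwise we take $\tau=\sqrt{1+\kappa^{-2}}-1$, for which $1-\kappa^2\tau^2=2\kappa^2\tau$. Then

$$\frac1d\ge\frac{4\kappa^2\tau}{1+\kappa^2}=\frac{4|\kappa|}{(1+\kappa^2)\big(|\kappa|+\sqrt{1+\kappa^2}\big)}.$$

Since $k_\tau\ge0$, the resulting ceiling on $d$ is at least one. By Eq. (4) it also bounds $D_\mathrm{s}/D_0$, which proves Eq. (10).

### D. The crossover

For $\lambda\ne\tau$, $k_\tau(\lambda)$ increases strictly with $\kappa^2$. If $\alpha>0$, then $\mu$ has two distinct atoms, so $\int k_\tau\,\mathrm d\mu$ increases strictly for every $\tau$. The minimum over $\tau$ is attained. Evaluating the integral for a smaller $\kappa^2$ at the minimiser for a larger one shows that $\Phi$, and hence $d$, increases strictly. By Eq. (S11), $d$ is also continuous.

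The crossover condition is $\Phi=(1-d_0)/d_0=\alpha+\Delta$. The left inequality in Eq. (9) gives $d>1$ as soon as

$$s>\frac{(1+\alpha)(\alpha+\Delta)}{4\alpha}=\frac1{4d_0}+\frac\Delta{4\alpha}.$$

Now let $d_0\ge1/2$ and $s=1/(4d_0)$, so that $\kappa^2=1/(4d_0-1)$. The right inequality in Eq. (9) applies and gives $d\le1$. This proves Eq. (11).

## IV. Mixtures

Measure time in units where $D_0^{(1)}=1$, and weight the two components of particle $i$ in the inner product by $D_0^{(i)}$. Replace $\kappa S$ by the self-adjoint operator $T$ that multiplies these components by $\pm\kappa_i$. Section I B then applies with $\xi=z_1$, for which $\|e\|=1$ and $Te=\kappa_1e$.

If $e\in\mathcal G$, then $D_\mathrm{s}=0$. Otherwise, the construction of Section II B gives a positive measure $\mu$ on $[-\kappa_{\max},\kappa_{\max}]$ with $\mu(\{\kappa_1\})\ge1$. As in Section II C,

$$\frac{D_0^{(1)}}{D_\mathrm{s}}=\max_q\int\frac{1-q^2+2qk}{1+k^2}\,\mathrm d\mu(k).$$

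For $q=\kappa_1$ the integrand equals one at $k=\kappa_1$. It is nonnegative throughout the interval if $\kappa_1^2+2|\kappa_1|\kappa_{\max}\le1$. This proves Eq. (12).

For sharpness we use the two-species result of Ref. [3]. To first order in $\phi$, the diffusion tensor of the tracer is

$$\mathbf D_1\left[\mathbf 1-4\phi\,\frac{(\mathbf D_1+\mathbf D_2)\mathbf D_1}{\det(\mathbf D_1+\mathbf D_2)}\right].$$

Using $\boldsymbol\epsilon^2=-\mathbf 1$, the correction to its symmetric part has the sign of $\kappa_1^2+2\kappa_1\tilde\kappa-1$, where

$$\tilde\kappa=\frac{D_0^{(1)}\kappa_1+D_0^{(2)}\kappa_2}{D_0^{(1)}+D_0^{(2)}}.$$

For $\kappa_1,\kappa_2>0$, the ratio of bare diffusivities can bring $\tilde\kappa$ arbitrarily close to $\kappa_{\max}$.

## V. High densities

We show that a hard core keeps $\alpha$ away from zero, uniformly in $N$. Let $a=\sigma/2$, so that $\phi=N\pi a^2/V$. On the box centred at the origin, define

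$$h_0(z)=a^2\zeta(z)-\frac{\pi a^2}V\bar z+\Theta(a-|z|)\Big(\bar z-\frac{a^2}z\Big),$$

where $\Theta$ is the step function. This function is continuous and extends periodically by Eq. (S8).

For an allowed configuration and signs $c_j=\pm1$, let $h(z)=\sum_jc_jh_0(z-z_j)$. Then $\bar\partial h$ is the signed sum of the indicator functions of the $N$ disjoint disks, minus its mean. Parseval's identity gives

$$\int|\partial h|^2=\int|\bar\partial h|^2\le N\pi a^2.$$

Inside disk $i$, the function $\partial h$ is holomorphic. Since $\wp(z)-z^{-2}$ vanishes at the origin, its value at the centre is $-a^2\sum_{j\ne i}c_j\wp(z_i-z_j)$. The mean-value inequality on each disk therefore gives

$$\frac1N\sum_i\Big|\sum_{j\ne i}c_j\wp(z_i-z_j)\Big|^2\le a^{-4}.$$

We now take the Boltzmann average. Setting all $c_j=1$ bounds the first term in Eq. (5) by $a^{-4}$. Averaging over independent random signs bounds the second term by $a^{-4}$. Hence, at every density,

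$$\alpha\ge\Big(1-\frac1N\Big)\frac{\phi^2}2.$$

## VI. Low densities

### A. The static parameter

Let $\rho=N/V$, and let $g_2$ and $g_3$ be the pair and triplet distribution functions. Since $\wp(iz)=-\wp(z)$, the symmetry of the box gives $\int g_2\,\wp=0$. We may therefore subtract $g_2g_2$ from $g_3$ in Eq. (5). For a fluid with decaying correlations, the thermodynamic limit replaces $\wp(z)$ by $z^{-2}$ and gives

$$\frac1\alpha=\frac2{\pi^2\rho}\int\mathrm d\mathbf r\,\frac{g_2(r)}{r^4}+\frac1{\pi^2}\iint\mathrm d\mathbf r\,\mathrm d\mathbf r'\,\big[g_3(\mathbf r,\mathbf r')-g_2(r)g_2(r')\big]\frac{\cos2\theta}{r^2r'^2},\tag{S15}$$

where $\theta$ is the angle between $\mathbf r$ and $\mathbf r'$. We evaluate this for hard disks with $\sigma=1$, so that $\pi\rho=4\phi$.

*Pair term.* For $r>1$, the virial expansion gives $g_2=1+\rho B(r)+O(\rho^2)$, where $B$ is the overlap area of two disks of unit radius. It satisfies $B(1)=2\pi/3-\sqrt3/2$, $B(2)=0$ and $B'=-\sqrt{4-r^2}$. Integration by parts gives

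$$\int_1^2\frac{B}{r^3}\,\mathrm dr=\frac{B(1)}2-\frac12\Big(\sqrt3-\frac\pi3\Big)=\frac\pi2-\frac{3\sqrt3}4.$$

The pair term is therefore $1/(2\phi)+2-3\sqrt3/\pi+O(\phi)$.

*Triplet term.* At leading order, $g_3-g_2g_2=-1$ for $r,r'>1$ and $|\mathbf r-\mathbf r'|<1$, and it vanishes otherwise. Place $\mathbf r$ on the real axis. By the mean-value property, the integral of $z'^{-2}$ over $|z'-r|<1$ is $\pi/r^2$.

For $r<2$ we must subtract the contribution $W(r)$ of the lens in which also $|z'|<1$. Green's formula gives $W=\frac1{2i}\oint\bar z'z'^{-2}\,\mathrm dz'$. On the two arcs of the lens, $\bar z'=1/z'$ and $\bar z'=r+1/(z'-r)$. With $r=2\cos\psi$, they contribute

$$i\sin2\psi\qquad\text{and}\qquad-2ir\sin\psi+\frac{4i\psi}{r^2}+\frac{2i\sin\psi}r$$

to the contour integral. Hence

$$W=\frac{\psi}{2\cos^2\psi}+\frac{\tan\psi}2-\sin\psi\cos\psi,\qquad\int_1^2\frac Wr\,\mathrm dr=\int_0^{\pi/3}W\tan\psi\,\mathrm d\psi=\frac{3\sqrt3}8.$$

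The triplet term is therefore $-1+3\sqrt3/(4\pi)+O(\phi)$.

Adding the two terms gives

$$\frac1\alpha=\frac1{2\phi}+1-\frac{9\sqrt3}{4\pi}+O(\phi),$$

which is Eq. (6).

As a check, add a square well of depth $y/\beta$ and outer radius $(1+l)\sigma$. To first order in $\phi$ and $y$, Eq. (S15) gives $\alpha=2\phi\{1-y[1-(1+l)^{-2}]\}$. This agrees with the coefficient that Ref. [5] obtains, in its Eq. (33c), by solving the driven two-body problem.

### B. Second order in density

Suppose that the ordinary hard-disk fluid has $1/d_0=1+2\phi+\gamma\phi^2+o(\phi^2)$. Then $\Delta\ge0$ requires

$$\gamma\ge\gamma_0\equiv\frac{9\sqrt3}\pi-4\approx0.962.$$

Moreover, $1-d_0=2\phi+(\gamma-4)\phi^2+o(\phi^2)$ and $\alpha/(1+\alpha)=2\phi+(\gamma_0-4)\phi^2+O(\phi^3)$. For $|\kappa|\le1$, Eq. (9) therefore gives

$$\frac{D_0}{D_\mathrm{s}}=1+\frac{1-3\kappa^2}{1+\kappa^2}\,\big(2\phi+\gamma\phi^2\big)+\frac{4\kappa^2}{1+\kappa^2}\big[4+\vartheta(\gamma-\gamma_0)\big]\phi^2+o(\phi^2),\qquad0\le\vartheta\le1.$$

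The three-body correction to Eq. (2) is thus confined to an explicit interval by a single coefficient of the ordinary fluid.
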